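\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
\textbf{\Large Analytic Upper Bound on Nucleon Lifetime\\
in the Minimal Supersymmetric SO(10) Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study nucleon decay in supersymmetric $SO(10)$ models whose Yukawa
couplings come from one ${\bf 10}$ and one $\overline{\bf 126}$.
The dimension five operator $QQQL$ depends on four complex entries of the
color triplet propagator, which can be tuned to cancel decay amplitudes.
So far the reach of this tuning has been estimated by scans around
particular fermion mass fits. We solve the problem in closed form for
gaugino dressing with degenerate doublet squarks.
The amplitudes of $p\to K^+\bar\nu$ and $n\to K^0\bar\nu$ determine all
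four entries, with coefficients fixed by the quark Yukawa matrices.
This gives an upper bound on the lifetime for every triplet mass matrix and
all values of the five GUT phases, with no need for a lepton sector fit.
The bound closes the window previously found at $\tan\beta=2.5$.
We also show that the four amplitudes with a left-handed charged lepton
vanish only if the propagator does, so that the $RRRR$ operator cannot
remove the decay.
\end{abstract}

\section{Introduction}

In a supersymmetric (SUSY) grand unified theory (GUT), color triplet
Higgsinos generate baryon number violating operators of dimension five
\cite{d5}. They favor final states with a kaon, for which Super-Kamiokande
finds \cite{sk}
\be
\tau(p\to K^+\bar\nu)>5.9\times10^{33}\ [{\rm years}],\qquad
\tau(n\to K^0\bar\nu)>7.8\times10^{32}\ [{\rm years}].
\label{exp}
\ee
In minimal $SU(5)$ a single triplet mass sets the rate, and such limits are
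severe \cite{su5}. The minimal $SO(10)$ model \cite{bm} has two Yukawa
matrices, and the triplet mass is replaced by a matrix. Its entries can
interfere, so one has to ask how long the lifetime can be made.

Fukuyama, Ilakovac, Kikuchi, Meljanac and Okada \cite{fikmo} examined this
question for $p\to K^+\bar\nu$. They took the $2\times2$ triplet mass matrix
to be $M_G=2\times10^{16}$ GeV times a unitary matrix, set the GUT phases to
$0$ or $\pi$, and scanned five parameters. A narrow region survived at
$\tan\beta=2.5$ and none at $\tan\beta=10$. Goh, Mohapatra, Nasri and Ng
\cite{gmnn} scanned the triplet parameters for real Yukawa matrices. They
found that the $K^+$ mode can be suppressed at will while the neutron modes
then remain bounded. The idea of playing one mode against another, which we
use below, is theirs.

Later work has considered particular fits \cite{fim}, a particular Higgs
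sector \cite{bbs}, or textures that need an additional ${\bf 120}$
\cite{dmm,hy}. The recent analysis of Chiang and Fukuyama \cite{cf} uses one
effective triplet mass, and names tuned cancellations between triplets as a
loophole that it does not explore. We know of no earlier bound that covers
the whole parameter space.

In this paper we derive such a bound by inverting the map from the triplet
propagator to the decay amplitudes. The propagator may be any complex
matrix, even a singular one, and the phases are arbitrary. No scan is
involved. All numbers follow by arithmetic from the tabulated inputs.

The paper is arranged as follows. Section 2 describes the model and the
inputs. In section 3 we invert the kaon amplitudes and obtain the lifetime
bound. Section 4 treats the $RRRR$ operator, and section 5 contains our
conclusions.

\section{Minimal SO(10) model and its Yukawa matrices}

The matter fields couple to the Higgs fields through two complex symmetric
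matrices $Y_{10}$ and $Y_{126}$. At the GUT scale the Yukawa matrices of the
light doublets are
\be
\begin{split}
Y_u\equiv U&=\alpha^uY_{10}+\beta^uY_{126},\qquad
Y_d\equiv D=\alpha^dY_{10}+\beta^dY_{126},\\
Y_e&=\alpha^dY_{10}-3\beta^dY_{126}.
\end{split}
\ee
The vectors $a_u=(\alpha^u,\beta^u)^T$ and $a_d=(\alpha^d,\beta^d)^T$ are
parts of unit vectors, so $\|a_u\|\le1$ and $\|a_d\|\le1$. They are linearly
independent because $U$ and $D$ are not proportional.

We denote by $\rho$ any upper bound on $\|a_d\|$. The choice $\rho=1$ is
always allowed. A smaller value follows once a solution of the GUT relation
\be
Y_e=c_d\,(D+\kappa\tan\beta\;U)
\label{gut}
\ee
is specified, where $c_d$ and $\kappa$ are defined as in \cite{fikmo}.
Comparing the coefficients of $Y_{10}$ and $Y_{126}$ gives
\be
\frac{\alpha^d}{\alpha^u}=\frac{c_d\kappa\tan\beta}{1-c_d},\qquad
\frac{\beta^d}{\beta^u}=-\frac{c_d\kappa\tan\beta}{3+c_d}.
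\label{ratio}
\ee
Since $\|a_u\|\le1$, the larger of these two moduli is an admissible $\rho$.
For $|c_d|>3$ it is at most $|\kappa c_d|\tan\beta/(|c_d|-3)$, whatever the
phase of $c_d$.

We work in the basis $D={\rm diag}(y_d,y_s,y_b)$ and call its unit vectors
$d,s,b$. Then
\be
U=y_u\,\bar u\bar u^T+y_c\,\bar c\bar c^T+y_t\,\bar t\,\bar t^T .
\label{U}
\ee
Here $u,c,t$ are orthonormal flavor vectors and a bar denotes complex
conjugation. Their components have the moduli of the CKM elements, for
example $|u_j|=|V_{uj}|$. The five GUT phases are contained in these vectors
and are left free. For any matrix $Y$ we write $Y(p,q)=p^TYq$.

Equation (\ref{U}) confines each $|U_{jk}|$ to a phase independent interval.
Its upper end is the sum of the three terms $y_i|V_{ij}V_{ik}|$, and its
lower end is the largest term minus the other two. In particular,
\be
|U_{12}|\ge y_c|V_{cd}V_{cs}|-y_t|V_{td}V_{ts}|-y_u|V_{ud}V_{us}| .
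\label{U12}
\ee
The right-hand side is positive for realistic inputs, so no choice of phases
makes $U_{12}$ vanish.

Table \ref{t1} lists three sets of GUT scale inputs, with
$y_{u,c,t}=m/(v\sin\beta)$, $y_{d,s,b}=m/(v\cos\beta)$ and $v=174.1$ GeV.
Sets I and II are those of \cite{fikmo}. The solutions quoted there are
$(|\kappa|,|c_d|)=(0.00676,\,5.99)$ and $(0.0103,\,6.32)$.
Set III is the best fit of \cite{bbs}, which includes neutrino data and has
$|\alpha^u/\alpha^d|=8.73$ and $|\beta^u/\beta^d|=2.97$. These solutions are
used only for the last row of the table.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|ccc}
 & I & II & III\\ \hline
$\tan\beta$ & 2.5 & 10 & 10\\
$m_u,m_d,m_s$ [MeV] & 1.26, 1.34, 20.0 & 0.980, 1.35, 20.1 & 0.454, 0.585, 18.46\\
$m_c,m_b,m_t$ [GeV] & 0.365, 1.07, 184 & 0.285, 0.996, 113 & 0.245, 0.961, 84.49\\
$|V_{ud}|,|V_{us}|,|V_{ub}|$ & .975, .222, .00280 & .975, .222, .00304 & .974, .2254, .00358\\
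$|V_{cd}|,|V_{cs}|,|V_{cb}|$ & .222, .974, .0321 & .222, .974, .0347 & .2253, .973, .0414\\
$|V_{td}|,|V_{ts}|,|V_{tb}|$ & .00919, .0308, .999 & .00909, .0337, .999 & .00877, .0406, .999\\
$\rho$ from the fit & 0.034 & 0.20 & 0.34
\end{tabular}
\caption{Inputs at the GUT scale. In each set $m_\mu/m_\tau<0.059$.}
\label{t1}
\end{table}

\section{Nucleon decay via dimension five operator}

Triplet exchange gives
\be
W=\tfrac12\,C^{ijkl}(Q_iQ_j)(Q_kL_l),\qquad
C^{ijkl}=\sum_{A,B=10,126}G_{AB}\,Y_A^{ij}\,Y_B^{kl}.
\ee
The matrix $G$ is the $2\times2$ block of the inverse triplet mass matrix
that couples to $QQ$ and $QL$. It is called $M_C^{-1}$ in \cite{fikmo}.
We put no restriction on it, and the number of triplets is arbitrary.
Let its singular values be $1/M_{\min}\ge1/M_{\max}$, and let
$\overline M=\sqrt{M_{\min}M_{\max}}$. With only two triplet pairs these are
their masses and the geometric mean.\footnote{As in \cite{fikmo},
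Clebsch-Gordan factors are absorbed in $G$. The triplets of the
$\overline{\bf 126}$ couple $\sqrt3$ times more strongly than its doublets
couple to quarks \cite{dmm}. This can only raise the singular values of $G$,
so our bounds also hold for the canonically normalized masses.}

Since $U$ and $D$ span the same space as $Y_{10}$ and $Y_{126}$, we can write
\be
C^{ijkl}=\sum_{f,g=u,d}x_{fg}\,Y_f^{ij}Y_g^{kl},\qquad
G=\sum_{f,g=u,d}x_{fg}\,a_fa_g^T .
\label{x}
\ee
The second relation implies
\begin{align}
1/M_{\min}&\le|x_{uu}|+\rho\,(|x_{ud}|+|x_{du}|)+\rho^2|x_{dd}|,\label{m1}\\
1/\overline M^{\,2}&\le\rho^2\,(|x_{uu}x_{dd}|+|x_{ud}x_{du}|),\label{m2}\\
1/M_{\max}&\le\rho\,|x_{du}|+\rho^2|x_{dd}|.\label{m3}
\end{align}
Equation (\ref{m1}) is the triangle inequality. Equation (\ref{m2}) follows
from $\det G=\det(a_u,a_d)^2\det x$ and $|\det(a_u,a_d)|\le\rho$.
For (\ref{m3}), take a unit vector $w$ with $w^Ta_u=0$. Then
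$w^TG=(w^Ta_d)(x_{du}a_u^T+x_{dd}a_d^T)$, and $\|w^TG\|\ge1/M_{\max}$.
It is therefore enough to bound the $x_{fg}$ by the decay rates.

We assume that the doublet squarks are degenerate. We neglect left-right
mixing and the Yukawa induced dependence of the renormalization factors on
quark flavor. The slepton masses are arbitrary. For flavor vectors $p,q,r$,
define a vector in lepton flavor space by
\be
C(pq|r)=\sum_{f,g}x_{fg}\,Y_f(p,q)\;Y_g\,r .
\ee

The flavor structure of the dressed operator is fixed by symmetry. The three
superfields in $QQQL$ are antisymmetric in color and have isospin $1/2$, so
they form an octet of the quark flavor group $U(3)_Q$. The four-fermion
operators $qqql$ form ${\bf 10}+{\bf 8}+{\bf 1}$ \cite{ops}, which contains
the octet once. Gaugino dressing and gauge running commute with $U(3)_Q$.
The coefficient of $(q_iq_j)(q_kl)$ is thus proportional to the octet part
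\be
\widehat C(pq|r)=2C(pq|r)-C(qr|p)-C(rp|q).
\label{octet}
\ee
This includes the neutral wino. The operators $(ud)(s\nu)$ and $(us)(d\nu)$
then have coefficients $k(B-2A)$ and $k(A-2B)$, where
\be
A=C(ds|u)-C(ud|s),\qquad B=C(ds|u)-C(us|d).
\ee

The constant $k$ can be read from the standard wino result for the term
$C(ds|u)$ \cite{wino},
\be
k=\frac{\alpha_2}{4\pi}\,R\,
\bigl[F(m_{\tilde Q},m_{\tilde Q})+F(m_{\tilde Q},m_{\tilde L})\bigr].
\ee
The loop function $F$ tends to $M_{\tilde W}/\widetilde m^2$ for a common
sfermion mass $\widetilde m\gg M_{\tilde W}$, and $R$ is the renormalization
factor from $M_G$ to 2 GeV. If the sleptons are not degenerate, there is one
$k$ for each eigenstate, and our bounds hold with the smallest $|k|$.

Let $W_1=\langle K^+|(ud)_Ls_L|p\rangle$ and
$W_2=\langle K^+|(us)_Ld_L|p\rangle$. Isospin and the Fierz identity
$(ud)s-(us)d+(ds)u=0$ show that the corresponding $n\to K^0$ matrix elements
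are $W_1$ and $W_1-W_2$, up to a common sign. Summing over neutrino flavors,
we obtain
\be
\Gamma_{+,0}=\frac{m_N}{32\pi}\Bigl(1-\frac{m_K^2}{m_N^2}\Bigr)^2
|k|^2\,\|K_{+,0}\|^2
\label{rate}
\ee
for $p\to K^+\bar\nu$ and $n\to K^0\bar\nu$, with
\be
\begin{split}
K_+&=(2W_1-W_2)A-(W_1-2W_2)B,\\
K_0&=(W_1+W_2)A+(W_1-2W_2)B .
\end{split}
\ee
The norms do not depend on the lepton basis, so lepton mixing drops out.
The two modes together determine both vectors:
\be
A=\frac{K_++K_0}{3W_1},\qquad
B=\frac{(2W_1-W_2)K_0-(W_1+W_2)K_+}{3W_1(W_1-2W_2)} .
\label{AB}
\ee

Now we recover the $x_{fg}$ from $A$ and $B$. Using $Uu=y_u\bar u$ and
$D_{12}=0$, four of their components are
\begin{align*}
B_2&=y_su_2U_{12}\,(x_{ud}-x_{du}),\\
A_3&=y_u(U_{12}\bar u_3-U_{23}\bar u_1)\,x_{uu}
     +y_bu_3U_{12}\,x_{ud}-y_du_1U_{23}\,x_{du},\\
B_3&=y_u(U_{12}\bar u_3-U_{13}\bar u_2)\,x_{uu}
     +y_bu_3U_{12}\,x_{ud}-y_su_2U_{13}\,x_{du},\\
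A_2&=y_u(U_{12}\bar u_2-U_{22}\bar u_1)\,x_{uu}
     +y_s(U_{12}u_2-y_u\bar u_1)\,x_{ud}\\
   &\qquad-y_du_1U_{22}\,x_{du}-y_dy_su_1\,x_{dd}.
\end{align*}
No expansion in mixing angles or mass ratios has been made. Put
$h=U_{23}\bar u_1-U_{12}\bar u_3$ and rescale the unknowns:
\be
\begin{split}
z_1&=y_uh\,x_{uu},\qquad z_2=y_su_2U_{13}\,x_{du},\\
z_3&=y_su_2U_{12}\,(x_{ud}-x_{du}),\qquad z_4=y_dy_su_1\,x_{dd}.
\end{split}
\label{z}
\ee
The system becomes
\be
\begin{split}
B_2&=z_3,\\
A_3&=-z_1-(r_2-r_3)z_2+r_1z_3,\\
B_3&=-r_4z_1-(1-r_3)z_2+r_1z_3,\\
A_2&=-r_5z_1-r_7z_2+r_6z_3-z_4,
\end{split}
\label{system}
\ee
where
\begin{gather*}
r_1=\frac{y_bu_3}{y_su_2},\qquad
r_2=\frac{y_du_1U_{23}}{y_su_2U_{13}},\qquad
r_3=r_1\frac{U_{12}}{U_{13}},\qquad
r_4=\frac{U_{13}\bar u_2-U_{12}\bar u_3}{h},\\
r_5=\frac{U_{22}\bar u_1-U_{12}\bar u_2}{h},\qquad
r_6=1-\frac{y_u\bar u_1}{u_2U_{12}},\qquad
r_7=r_2\frac{U_{22}}{U_{23}}-r_6\frac{U_{12}}{U_{13}} .
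\end{gather*}
Its solution is $z_3=B_2$ and
\be
\begin{split}
\Delta\,z_1&=-(1-r_3)A_3+r_1(1-r_2)B_2+(r_2-r_3)B_3,\\
\Delta\,z_2&=r_4A_3+r_1(1-r_4)B_2-B_3,\\
z_4&=-A_2-r_5z_1-r_7z_2+r_6B_2,
\end{split}
\label{inverse}
\ee
with $\Delta=1-r_3-r_4(r_2-r_3)$.

The triangle inequality and the intervals of section 2 bound each $|r_i|$
for all phases at once. The results are in Table \ref{t2}. From here on we
use only its last row, so the argument applies to any inputs that satisfy
that row. For example, set III still does so if $m_d$ is raised to the
central value $0.951$ MeV quoted in \cite{bbs}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|ccccccc}
 &\multicolumn{4}{c|}{$10^4|U_{jk}|/y_t$}&\multicolumn{7}{c}{upper bound on $|r_i|$}\\
 & 12 & 13 & 23 & 22 & 1&2&3&4&5&6&7\\ \hline
I  &1.44--7.14&91.6--92.0&307--309&$<28.4$&.68&1.00&.06&.069&.10&1.21&.19\\
II &2.37--8.54&90.6--91.0&335--338&$<35.3$&.68&1.11&.07&.062&.12&1.17&.23\\
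III&2.78--9.94&87.3--88.0&404--408&$<44.0$&.83&.65&.10&.051&.12&1.09&.20\\ \hline
used& & & & &.90&1.15&.11&.070&.13&1.25&.26
\end{tabular}
\caption{Bounds valid for all values of the GUT phases.}
\label{t2}
\end{table}

The last row gives $|\Delta|\ge1-0.11-0.07\times1.26>0.8$, so the system is
never close to singular. We apply the Cauchy-Schwarz inequality to the pair
$(B_2,B_3)$ in the first two lines of (\ref{inverse}), and insert the results
in the third. This yields our main inequalities,
\be
\boxed{
\begin{aligned}
s_1\,|x_{uu}|&\le1.4\,\|A\|+2.9\,\|B\|,&
s_2\,|x_{du}|&\le0.09\,\|A\|+1.74\,\|B\|,\\
s_3\,|x_{ud}-x_{du}|&\le\|B\|,&
s_4\,|x_{dd}|&\le1.21\,\|A\|+2.08\,\|B\| .
\end{aligned}}
\label{main}
\ee
Here $s_i$ is the phase independent lower bound on the modulus of the
prefactor in $z_i$. Explicitly, $s_3$ is $y_s|V_{us}|$ times the right-hand
side of (\ref{U12}), $s_4=y_dy_s|V_{ud}|$, and to better than one percent
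\be
s_1\simeq y_uy_t|V_{ud}V_{ts}|,\qquad s_2\simeq y_sy_t|V_{us}V_{td}| .
\ee
Together with (\ref{m1})--(\ref{m3}) and (\ref{AB}), these inequalities
bound the two kaon widths jointly from below for every $G\neq0$.

The scales $s_1$ and $s_4$ cannot be improved much. If only $x_{dd}$ is
nonzero, then $\|A\|=|z_4|$ and $\|B\|=|u_2/u_1||z_4|$.
If only $x_{uu}$ is nonzero, then $A=-(0,r_5,1)z_1$ and
$B=(y_u(U_{12}\bar u_1-U_{11}\bar u_2)x_{uu},\,0,\,-r_4z_1)$, so that
$\|A\|<1.01|z_1|$ and $\|B\|<0.08|z_1|$ for our inputs.
In these two cases the corresponding inequality in (\ref{main}) is saturated
within a factor 1.7.

The second case is the $Y_uY_u$ structure advocated in \cite{dmm}. Its
amplitude contains no down-type coupling, so the law
$\tau\propto1/\tan^2\beta$ of \cite{fikmo} does not extend to general $G$.
Nor does the $K^+$ mode alone have a bounded lifetime, as observed in
\cite{gmnn}: $K_+=0$ is a set of three linear equations in four unknowns.
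Both kaon modes are needed, and (\ref{main}) shows that they suffice.

We now insert numbers. We use the lattice central values
$W_1=0.139\ {\rm GeV}^2$ and $W_2=0.041\ {\rm GeV}^2$ \cite{lattice}.
Let $\xi^2$ be the larger of the two ratios of the limit in (\ref{exp}) to
the predicted lifetime, so that experiment requires $\xi<1$. Equation
(\ref{rate}) gives $|k|\|K_+\|\le2.7\times10^{-32}\xi$ and
$|k|\|K_0\|\le7.5\times10^{-32}\xi$. In units of
$10^{-31}\xi\ {\rm GeV}^{-2}$, equation (\ref{AB}) then gives
$|k|\|A\|\le2.5$ and $|k|\|B\|\le9.5$, and (\ref{main}) becomes
\be
|k\,x_{uu}|\le\frac{32}{s_1},\quad
|k\,x_{du}|\le\frac{17}{s_2},\quad
|k\,x_{ud}|\le\frac{17}{s_2}+\frac{9.5}{s_3},\quad
|k\,x_{dd}|\le\frac{23}{s_4}.
\label{num}
\ee

It is convenient to define a sparticle scale $m_S$ by $|k|=0.03/m_S$.
One-loop gauge running contributes
$(\alpha_3/\alpha_G)^{4/3}(\alpha_G/\alpha_2)^3\simeq4.4$ to $R$ between
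$M_G$ and 10 TeV, for $\alpha_3=0.073$, $\alpha_2=0.031$ and
$\alpha_G=0.038$. QCD contributes about $1.45$ below that scale.
Hence $m_S\simeq\widetilde m^2/M_{\tilde W}$ for a common heavy sfermion mass.

Substituting (\ref{num}) in (\ref{m1})--(\ref{m3}) gives
$\xi\ge\Lambda M_G/(m_SM)$, where $M$ is any of $M_{\min}$, $\overline M$,
$M_{\max}$ and $\Lambda$ is listed in Table \ref{t3}. In other words,
\emph{for every $G$ and all GUT phases, at least one of the following holds}:
\be
\begin{split}
\tau(p\to K^+\bar\nu)&\le5.9\times10^{33}
\Bigl(\frac{m_S}{\Lambda}\frac{M}{M_G}\Bigr)^2\ [{\rm years}],\\
\tau(n\to K^0\bar\nu)&\le7.8\times10^{32}
\Bigl(\frac{m_S}{\Lambda}\frac{M}{M_G}\Bigr)^2\ [{\rm years}].
\end{split}
\label{life}
\ee
Agreement with experiment requires $m_S>\Lambda M_G/M$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|cc|ccc}
 &\multicolumn{4}{c|}{$10^8s_i$}
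 &\multicolumn{2}{c|}{$\Lambda$, $\rho=1$}
 &\multicolumn{3}{c}{$\Lambda$, $\rho$ from the fit}\\
 &1&2&3&4&$M_{\min}$&$\overline M$&$M_{\min}$&$\overline M$&$M_{\max}$\\ \hline
I  &26&71&1.1&0.62&3.1&21&94&630&2900\\
II &12&150&3.9&8.8&18&55&45&270&1100\\
III&5.0&100&3.2&3.5&9.2&22&18&67&180
\end{tabular}
\caption{The scales $s_i$ and the constants $\Lambda$ in TeV, rounded down.
The columns with $\rho=1$ use nothing but quark masses and mixings.}
\label{t3}
\end{table}

The analysis of \cite{fikmo} has $M_{\min}=M_{\max}=M_G$ and
$m_S\simeq10$ TeV. At $\tan\beta=2.5$ this is already excluded by the entry
$\Lambda=21$ TeV, which needs no fit. For the solution used there,
$\Lambda=2900$ TeV, and one of the two rates exceeds its limit by more than
$8\times10^4$ for any triplet mixing. The loop and renormalization factors
adopted in \cite{fikmo} would reduce $k$ by about 40. Even then the excess is
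a factor of 50, so the window is closed.\footnote{We impose $\|a_u\|\le1$,
which is also required in \cite{fikmo}. The example matrices printed there
for $\tan\beta=2.5$ do not meet this condition, since
$(|Y_{10}^{33}|^2+|Y_{126}^{33}|^2)^{1/2}\simeq0.53$ is less than
$y_t=1.14$. This, together with the $K^0$ mode, should be kept in mind when
comparing with that scan.}

For set III and a 1 TeV wino, no tuning permits $\widetilde m$ below about
13 TeV if both effective triplet masses are at most $M_G$. If only the
lighter one is at most $M_G$, the limit is about 4 TeV.

\section{Charged lepton modes and the RRRR operator}

As in \cite{fikmo,gmnn,bbs}, the rates above contain only the $LLLL$
operator. Higgsino dressing of the $RRRR$ operator $U^cU^cD^cE^c$ also
contributes to the neutrino modes and may interfere \cite{su5}. We now show
that it cannot remove nucleon decay, even if its coefficients are arbitrary.

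In this section the soft masses are also taken to be flavor diagonal, and
lepton masses are neglected in the hadronic matrix elements, so that the two
lepton helicities do not interfere. To obtain a left-handed charged lepton
from the $RRRR$ operator, one must dress $E^c$ and one $U^c$ with a Higgsino.
The other $U^c$ is the external up quark. By antisymmetry the dressed one is
a charm or top squark, and it turns into a charm or top quark, which cannot
appear in the decay. Hence the left-handed amplitudes of
$p\to\pi^0\ell^+$ and $p\to K^0\ell^+$, with $\ell=e,\mu$, receive no $RRRR$
contribution.

By (\ref{octet}) these amplitudes are proportional to $E(d,\ell)$ and
$E(s,\ell)$, where
\be
\begin{split}
E(w,\ell)&=\ell^T[C(uu|w)-C(uw|u)]\\
&=P(w,\ell)-U(u,w)\,Z_u(u,\ell)-D(u,w)\,Z_d(u,\ell).
\end{split}
\ee
Here $Z_f=x_{fu}U+x_{fd}D$ and $P=y_uZ_u+D_{uu}Z_d$, and we abbreviate
$D_{uc}=D(u,c)$ and so on. Let $\mathcal L$ be the plane spanned by the
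electron and muon flavor vectors, and define
\be
n=D_{uc}\,t-D_{ut}\,c,\qquad\text{so that}\quad U(u,n)=D(u,n)=0 .
\ee
We check below that
\begin{enumerate}
\item[(a)] $D_{uc}\ne0$, and $Un$ and $Dn$ are linearly independent;
\item[(b)] $u\notin\mathcal L$;
\item[(c)] $n\notin\mathcal L$.
\end{enumerate}

Suppose the four amplitudes vanish. Since $E(u,\ell)=0$ identically and
$u,d,s$ span flavor space, $E(w,\ell)=0$ for all $w$ and all
$\ell\in\mathcal L$. The choice $w=n$ shows that $P(n,\cdot)$ vanishes on
$\mathcal L$. It also vanishes on $u$, because $P$ is a combination of $U$
and $D$. Thus $Pn=0$ by (b), and $P=0$ by (a).

The choice $w=c$ now shows that $Z_d(u,\cdot)$ vanishes on $\mathcal L$.
It also vanishes on $n$, so $Z_du=0$ by (c). As $D_{uc}\ne0$, the vectors
$Uu$ and $Du$ are independent, and therefore $Z_d=0$. Then $P=0$ gives
$Z_u=0$. \emph{The four amplitudes vanish only if $G=0$.}

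It remains to check (a)--(c). We set $y_b=1$ and put
$\gamma=D_{uc}D_{ct}-D_{ut}D_{cc}$. This is a cofactor of $D$, so up to a
phase it equals
$y_s\bar u_1\bar t_1+y_d\bar u_2\bar t_2+y_dy_s\bar u_3\bar t_3$.
For the three input sets and all phases, the triangle inequality gives
\begin{gather*}
3.6\le10^3|D_{uc}|\le4.8,\qquad 2.6\le10^3|D_{ut}|\le3.8,\qquad
|D_{ct}|\le0.043,\\
1.5\le10^4|\gamma|\le1.9,\qquad \|Du\|\ge5.1\times10^{-3},\qquad
\|D-D_{tt}\bar t\,\bar t^T\|\le0.07 .
\end{gather*}
We also have $y_c/y_t\le3\times10^{-3}$ and $y_u/y_t\le10^{-5}$.

The $(c,t)$ components of $Un$ and $Dn$ are $(-y_cD_{ut},\,y_tD_{uc})$ and
$(\gamma,\gamma')$, where $\gamma'=D_{uc}D_{tt}-D_{ut}D_{ct}$ has modulus
below $5\times10^{-3}$. Their determinant has modulus at least
$y_t(5.4\times10^{-7}-5.7\times10^{-8})>0$. This proves (a).

For (b) and (c), write (\ref{gut}) as $Y_e=c_dN$ with $N=D+\kappa'U$, and
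let $\lambda=\|N\|$. The tau flavor vector $\tau$ spans the orthogonal
complement of $\mathcal L$ and obeys $N\tau=\lambda\bar\tau$. On
$\mathcal L$ we have $\|N\ell\|\le0.059\lambda\|\ell\|$. Also
$|\kappa'|y_t\le\lambda+1$, and $N(c,n)=\gamma-\kappa'y_cD_{ut}$.

Assume $u\in\mathcal L$. Then
$5.1\times10^{-3}-10^{-5}(\lambda+1)\le0.059\lambda$, so $\lambda>0.086$.
Moreover $U(u,\tau)=0$ and $N(u,\tau)=0$, so $\tau$ is parallel to $n$.
It follows that $|N(c,n)|=\lambda|D_{ut}|$. Hence
$\lambda\le|\gamma/D_{ut}|+0.003(\lambda+1)$, which gives $\lambda<0.077$.
This contradiction proves (b).

Assume $n\in\mathcal L$. Then $\|Nn\|\le3.7\times10^{-4}\lambda$. Since
$|N(c,n)|\ge1.5\times10^{-4}-1.14\times10^{-5}(\lambda+1)$, we need
$\lambda>0.36$. On the other hand $N(t,n)=D_{uc}N_{tt}-D_{ut}D_{ct}$ and
$|N_{tt}|\ge0.997\lambda-0.073$, which require $\lambda<0.14$.
This proves (c).

The map from $G$ to the four amplitudes is thus linear and injective. For
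each solution of (\ref{gut}), the sum of the four widths is at least a
positive constant times $|k|^2/M_{\min}^2$, whatever the $RRRR$ coefficients
are. We have not evaluated this constant, and we expect the resulting bound
to be far weaker than (\ref{life}).

\section{Conclusion and discussions}

We have determined how far cancellations among color triplets can suppress
the $LLLL$ contribution to nucleon decay in the minimal SUSY $SO(10)$ model.
The amplitudes of $p\to K^+\bar\nu$ and $n\to K^0\bar\nu$ fix the triplet
propagator through (\ref{inverse}). This leads to the inequalities
(\ref{main}) and the lifetime bound (\ref{life}), which hold for every triplet
mass matrix and all GUT phases. They replace the scans of \cite{fikmo,gmnn},
close the window of \cite{fikmo}, and limit the tuning left open in \cite{cf}.
The bound in terms of $\overline M$ applies to the combination that gauge
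coupling unification constrains when there are two triplet pairs \cite{cf}.
The $K^0$ mode has the weaker experimental limit and dominates (\ref{num}),
so a better search for it would strengthen the bound most.

Some ways to lengthen the lifetime lie outside these results. A Higgs sector
with further triplets may make $G$ itself small, so that the effective masses
exceed the physical ones. A ${\bf 120}$ adds a third Yukawa matrix
\cite{dmm,hy}. A splitting of the doublet squarks, including the one generated
by top Yukawa running, breaks the symmetry behind (\ref{octet}) and brings in
gluino dressing.

The numbers in Table \ref{t3} refer to the $LLLL$ operator alone. If other
operators by themselves give a width $\Gamma'$ in a kaon mode, our
inequalities hold with $\sqrt\Gamma$ replaced by $\sqrt\Gamma+\sqrt{\Gamma'}$,
where $\Gamma$ is the full width in that mode. Finally, $\Lambda$ is
proportional to the overall size of the lattice matrix elements, and the
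conversion from $m_S$ to sparticle masses depends on $R$. The inequalities
(\ref{main}) are independent of both.

\end{document}
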